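# Sparse recovery for every orthogonal polynomial transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sparse recovery algorithm, with the ℓ₂/ℓ₂ guarantee, for the orthogonal polynomial transform of an arbitrary measure on the real line and for its inverse. Its cost is governed by one coherence parameter, which also bounds the number of queries from below. Consequently, k-sparse recovery is possible in time poly(k, 1/ε, log N) if and only if 1-sparse recovery is possible with poly(1/ε, log N) queries and unlimited computation. For all Jacobi transforms we obtain time (k/ε)·polylog N, matching the sparse FFT up to logarithmic factors. For Hermite and Laguerre transforms we obtain sublinear time, and we show that recovering k-sparse expansions in these bases needs about k² queries. This answers the five open questions of Gilbert, Gu, Ré, Rudra and Wootters.

## 1. Introduction

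### 1.1 The problem

Let μ be a positive measure on ℝ with finite moments and at least N points in its support. Its orthonormal polynomials satisfy
$$t\,p_n(t)=a_{n+1}p_{n+1}(t)+d_np_n(t)+a_np_{n-1}(t),\qquad a_0=0 .$$
Let J be the corresponding N×N symmetric tridiagonal matrix. Its eigenvalues $\lambda_\ell$ are distinct and are the Gauss nodes of μ. With the Gauss weights $w_\ell$, the *orthogonal polynomial transform* is
$$F[\ell,n]=\sqrt{w_\ell}\,p_n(\lambda_\ell),\qquad \ell,n\in[N]=\{0,\dots,N-1\}.$$
The matrix F is orthogonal, and $FJF^T=\mathrm{diag}(\lambda_\ell)$.

Let $U\in\{F,F^T\}$ have rows $f_\ell$. We may query entries of $x\in\mathbb R^N$, and we want the large entries of $y=Ux$. The case $U=F^T$ is the recovery of a sparse expansion $\sum y_np_n$ from its values at the nodes.

Write ‖·‖ for the Euclidean or operator norm, and $\mathrm{tail}_k(y)$ for the distance from y to the k-sparse vectors. Fix any constant c ≥ 1. For 0 < ε ≤ 1, an algorithm performs **(k, ε)-recovery** if for each x it outputs, with probability at least $1-N^{-c}$, a 2k-sparse z such that
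$$\|y-z\|^2\le(1+\varepsilon)\,\mathrm{tail}_k(y)^2+N^{-c}\|y\|^2. \tag{1}$$
Nothing is assumed about x.

As in [1], an algorithm may use tables computed once in poly(N) time, independently of x. We count exact arithmetic operations. The notation Õ hides factors $\log^{O(1)}N$. "With high probability" means with failure probability at most any desired inverse polynomial in N.

### 1.2 Previous results

For the Fourier transform, ℓ₂/ℓ₂ recovery takes time k·polylog N [2, 3]. The Chebyshev transform reduces to this case. For other families the following was known.

* Compressed sensing needs only Õ(k) samples for flat matrices and for Jacobi expansions [4, 5], but its decoders take time at least N.
* Prony-type methods apply to many families [6], but their general guarantees require exact sparsity.
* Hu, Iwen and Kim [7] recover sparse, and certain compressible, Legendre expansions in time poly(k, log N) from specially chosen evaluation points. For example, they obtain deterministic time $O(k^6\log^5N)$ in the exactly sparse case.
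* Gilbert, Gu, Ré, Rudra and Wootters [1] treat U = F for Jacobi polynomials in time poly(k, log N). They require a well-separated support and noise of norm smaller than the smallest coefficient. For random supports their time grows like $k^8$.

To our knowledge, [1] is the best previous noise-robust sublinear-time result for general Jacobi transforms, and there was none for Hermite, Laguerre or general measures. That paper asks for five improvements: arbitrary supports, arbitrary noise, the Hermite and Laguerre cases, the transform $F^T$, and a smaller exponent of k.

### 1.3 Results

Call $b\in\mathbb R_{\ge0}^N$ a **δ-envelope** of U if
$$\|(|f_\ell|-b)_+\|\le\delta\quad\text{for every }\ell,$$
where the operations are entrywise. Let $\kappa_U(\delta)$ be the minimum of $\|b\|^2$ over δ-envelopes. If U is flat, meaning that all its entries are $O(N^{-1/2})$, then $\kappa_U(0)=O(1)$.

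**Theorem 1 (every measure).** There is a constant C with the following property. For every μ, N, k, ε and $U\in\{F,F^T\}$, put $\kappa=\kappa_U\big(\sqrt{\varepsilon/k}\,/\log^CN\big)$. Then (k, ε)-recovery is possible with
$$\tilde O(\kappa k/\varepsilon)\text{ nonadaptive queries}\qquad\text{and}\qquad\tilde O(\kappa k^2/\varepsilon^2)\text{ time}.$$
All constants depend only on c, and not on μ.

No regularity of μ and no spacing of its nodes is required. In particular, every flat transform admits recovery with Õ(k) queries in Õ(k²) time for constant ε.

Some dependence on κ is unavoidable. Let $q_U(\varepsilon)$ be the least number of queries with which a randomized, adaptive, computationally unbounded algorithm achieves
$$\|y-z\|^2\le \mathrm{tail}_1(y)^2+\varepsilon\|y\|^2$$
with probability at least 2/3 for each x.

**Theorem 2 (characterization).** We have $\kappa_U(\sqrt\varepsilon)\le4q_U(\varepsilon)$. Consequently, for any sequence of orthogonal polynomial transforms or their transposes, the following are equivalent.

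1. (k, ε)-recovery is possible in time poly(k, 1/ε, log N).
2. $q_U(\varepsilon)\le\mathrm{poly}(1/\varepsilon,\log N)$.
3. $\kappa_U(\delta)\le\mathrm{poly}(1/\delta,\log N)$.

**Theorem 3 (Jacobi).** Fix α, β > −1 and the weight $(1-t)^\alpha(1+t)^\beta$ on [−1, 1]. For both F and $F^T$, (k, ε)-recovery is possible with Õ(k/ε) nonadaptive queries and Õ(k/ε) time.

**Theorem 4 (Hermite and Laguerre).** Take the weight $e^{-t^2}$ on ℝ, or $t^\alpha e^{-t}$ on (0, ∞) with α > −1 fixed.

1. For both F and $F^T$ we have $\kappa_U(\delta)=O(\delta^{-2}\log N)$. Hence (k, ε)-recovery is possible with Õ(k²/ε²) queries and Õ(k³/ε³) time.
2. For $U=F^T$ and $k\le N^{1/3}$, every (k, 1)-recovery algorithm makes Ω(k²) queries.

Thus Theorem 3 cannot be extended to all the classical families.

### 1.4 The method

Sparse FFTs randomly permute the spectrum, and no analogous operation is known for general orthogonal polynomials. We instead search a tree of row sets, as Goldreich–Levin and Kushilevitz–Mansour do [8, 9]. The difficulty is to test cheaply whether a set of rows contains a large coefficient.

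Section 3 constructs trees of row sets and column sets whose projections commute up to polylogarithmic rank. This uses only that J is tridiagonal. Section 4 uses the trees to split the rows into wave packets. These are localized in both domains and still obey the envelope, so their inner products with x can be sampled. Section 5 turns this into a test.

## 2. Two standard tools

We assume throughout that N is large. We also assume k/ε ≤ N, since otherwise we can read x and apply a fast transform [10] in time Õ(N).

**Lemma 5 (barycentric spanners [11]).** A finite family of real or complex vectors of rank r contains r members such that every member is a combination of these with coefficients of modulus at most 2. They can be found in polynomial time.

Indeed, choose a basis from the family whose determinant cannot be more than doubled in modulus by one exchange, and apply Cramer's rule. We call such a basis a *spanner*.

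A **τ-estimator** for U queries x and, with high probability, lists the nonzero entries of a vector v with $\|v-Ux\|_\infty\le\tau\|x\|$. It is not given ‖x‖.

**Lemma 6.** Let $\tau=\sqrt{\varepsilon/(160k)}$ and $\|\tilde U-U\|\le\zeta=N^{-c-1}$. Starting from z = 0, repeat the following O(log N) times with fresh randomness:

* apply a τ-estimator to $x-\tilde U^Tz$, obtaining v;
* replace z by the 2k largest entries of z + v.

This performs (k, ε)-recovery.

*Proof.* We use a thresholding argument as in [12]. Put $\eta=\|z+v-y\|_\infty$. Let H index the k largest entries of y, and let S index the 2k largest entries of z + v. Put $t=|H\setminus S|$.

If t > 0, then $|S\setminus H|=k+t\ge2t$. Let $m=\min_{S\setminus H}|y_i|$. The entries of y on H∖S have modulus at most m + 2η, so
$$\|y_{H\setminus S}\|^2-\|y_{S\setminus H}\|^2\le t(m+2\eta)^2-2tm^2\le8k\eta^2 .$$
Hence in every case $\|y-z_{\rm new}\|^2\le\mathrm{tail}_k(y)^2+10k\eta^2$.

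When the estimator succeeds,
$$\eta\le\tau\|y-z\|+2\zeta\|z\|\le2\tau\|y-z\|+2\zeta\|y\| .$$
Therefore
$$\|y-z_{\rm new}\|^2\le\mathrm{tail}_k(y)^2+\tfrac\varepsilon2\|y-z\|^2+80k\zeta^2\|y\|^2 .$$
Iterating gives (1), because $(1-\varepsilon/2)^{-1}\le1+\varepsilon$. ∎

## 3. Projections that almost commute

A *hierarchy* of depth h on [N] is a sequence of partitions $\mathcal A_0,\dots,\mathcal A_h$, running from the trivial partition to the partition into singletons. Each cell of $\mathcal A_t$ is the union of one or two cells of $\mathcal A_{t+1}$, its children. Cells on different levels are regarded as distinct.

For a set A of columns of U, let $Q_A$ be the coordinate projection onto A. For a set B of rows, let $P_B=\sum_{\ell\in B}f_\ell f_\ell^T$.

**Lemma 7.** For every μ and $U\in\{F,F^T\}$ there are hierarchies $(\mathcal A_t)$ on the columns and $(\mathcal B_t)$ on the rows, of depth h = O(log N), with the following property. For all cells A and B, the commutator $[P_B,Q_A]$ is within $N^{-4}$ in operator norm of a matrix of rank at most $r=O(\log^3N)$.

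The proof combines ring separators [13], Newman's rational approximation [14], and the use of rational functions to bound numerical rank, as in [15].

*Proof.* Conjugation by U turns $P_B$ into a coordinate projection, and turns $Q_A$ into the projection onto the span of the columns indexed by A. So the statement is invariant under transposition, and we take U = F.

Form $(\mathcal A_t)$ by repeatedly halving intervals. Since J is tridiagonal, $[J,Q_A]$ has rank at most 4.

*Splitting the eigenvalues.* Let B be a set of n ≥ 2 eigenvalues. We claim that there are $t_0$ and s > 0 such that, for every ρ ∈ (s, 2s), the interval $(t_0-\rho,t_0+\rho)$ contains between n/3 and 2n/3 points of B.

If n ≤ 3, take $t_0\in B$ and let 2s be its distance to the rest of B. Otherwise let $[t_0-s,t_0+s]$ be a shortest interval containing m = ⌈n/3⌉ points of B. A half-open interval of length 2s contains at most m − 1 points. So $(t_0-2s,t_0+2s)$ contains at most 2(m − 1) ≤ 2n/3 points, proving the claim.

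Choose ρ ∈ (s, 2s) at distance at least s/(2N+2) from all N numbers $|\lambda_\ell-t_0|$, including those with $\lambda_\ell\notin B$. Split B according to the sign of
$$\phi(t)=\frac{\rho^2-(t-t_0)^2}{\rho^2+(t-t_0)^2}.$$
With $u=|\lambda_\ell-t_0|$, we have for every ℓ
$$1\ge|\phi(\lambda_\ell)|\ge\frac{|u-\rho|}{u+\rho}\ge\frac1{8N+9}. \tag{2}$$
Recursive splitting gives a hierarchy $(\mathcal B_t)$ of depth O(log N).

*Approximating the indicators.* Let $m=\lceil\log_2(8N+9)\rceil$, and put
$$g(t)=\prod_{i=0}^m(t+2^{-i})^q,\qquad\chi(t)=\frac{g(t)^2}{g(t)^2+g(-t)^2}.$$
The function χ has no real poles, takes values in [0, 1], and satisfies χ(t) + χ(−t) = 1. For $2^{-m}\le t\le1$, every factor of |g(−t)/g(t)| is at most 1 and one factor is at most $3^{-q}$. By (2), χ(±φ) therefore approximates the indicator of {±φ > 0} within $9^{-q}$ on the whole spectrum.

Multiply these approximants along the path from the root to B, with q = O(log N). This gives a rational function $\chi_B=g_1/g_2$ of degree $O(\log^3N)$, without real poles, such that $\|\chi_B(J)-P_B\|\le N^{-4}/2$.

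*Bounding the rank.* A polynomial of degree d is a product of d linear factors over ℂ. By the Leibniz rule, its value at J has a commutator with $Q_A$ of rank at most 4d. Finally,
$$[\chi_B(J),Q_A]=[g_1(J),Q_A]\,g_2(J)^{-1}-\chi_B(J)\,[g_2(J),Q_A]\,g_2(J)^{-1}.$$
This matrix has rank $O(\log^3N)$ and is within $N^{-4}$ of $[P_B,Q_A]$. ∎

## 4. Wave packets

Fix $N^{-2}\le\delta\le1/2$ and a δ-envelope b. Let $g_\ell$ be $f_\ell$ clipped entrywise to [−b, b], and let $g'_\ell=f_\ell-g_\ell$. Then
$$|g_\ell|\le b,\qquad\|g_\ell\|\le1,\qquad\|g'_\ell\|\le\delta.$$
For a column cell A, let $E_{A,\ell}$ be the least integer power of 2 with
$$E_{A,\ell}^2\ge\|Q_Ag_\ell\|^2+\delta^{-2}\|Q_Ag'_\ell\|^2+|A|/N .$$
These numbers take O(log N) values and do not increase from a cell to its children. On each level t,
$$\sum_{A\in\mathcal A_t}E_{A,\ell}^2\le12. \tag{3}$$
Define also
$$\gamma_{A,B}(x)=\|Q_AP_Bx\|+\delta\|Q_A(I-P_B)x\|+\delta N^{-1/2}.$$
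If ‖x‖ ≤ 1, then on each level t,
$$\sum_{A\in\mathcal A_t}\gamma_{A,B}(x)^2\le3\|P_Bx\|^2+6\delta^2. \tag{4}$$

**Lemma 8.** There is $R=\log^{O(1)}N$, independent of δ and b, with the following property. For each row cell B and each column cell A on a level t < h, one can compute a list $\mathcal D_{A,B}$ of at most R pairs (φ, E), with $\varphi\in\mathbb R^N$ and E > 0, such that:

* **(a)** φ is supported on A, and |φ| ≤ Rb entrywise.
* **(b)** $|\langle\varphi,x\rangle|\le R\,E\,\gamma_{A,B}(x)$ whenever ‖x‖ ≤ 1.
* **(c)** For every ℓ ∈ B and every x,
$$|\langle g_\ell,x\rangle|\le\sum_A\max\{|\langle\varphi,x\rangle|:(\varphi,E_{A,\ell})\in\mathcal D_{A,B}\}.$$

The sum runs over all cells on levels t < h, and an empty maximum is 0.

*Proof.* Fix B and write $P=P_B$. Restricting a row to A makes it leak out of the range of P. We will cancel this leakage using restrictions of a few other rows.

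*Step 1: representatives.* Let A lie on a level 0 < t < h. By Lemma 7, the operator
$$(I-P)Q_AP=(I-P)[Q_A,P]P$$
is within $N^{-4}$ of a matrix $\Lambda_A$ of rank at most r.

Group the indices ℓ ∈ B by the value of $E_{A,\ell}$. In each group choose a spanner of the vectors $\Lambda_Af_\ell$. For each ℓ this gives
$$\Lambda_Af_\ell=\sum_ic_i\Lambda_Af_{\ell_i},$$
with at most r terms, $|c_i|\le2$ and $E_{A,\ell_i}=E_{A,\ell}$. Set
$$G_{A,\ell}=Q_A\sum_ic_ig_{\ell_i},\qquad G'_{A,\ell}=Q_A\sum_ic_ig'_{\ell_i}.$$
On level h set $G_{A,\ell}=Q_Ag_\ell$ and $G'_{A,\ell}=Q_Ag'_\ell$. At the root set both to zero.

On every level these vectors are supported on A and satisfy
$$|G_{A,\ell}|\le2rb,\qquad\|G_{A,\ell}\|\le2rE_{A,\ell},\qquad\|G'_{A,\ell}\|\le2r\delta E_{A,\ell},$$
$$\|(I-P)(G_{A,\ell}+G'_{A,\ell}-Q_Af_\ell)\|\le3rN^{-4}. \tag{5}$$
On the intermediate levels, (5) holds because $\sum_ic_if_{\ell_i}-f_\ell$ lies in the range of P and in the kernel of $\Lambda_A$, and has norm at most 3r. At the root it holds because $(I-P)f_\ell=0$. For fixed A, the vectors $G_{A,\ell}$ with ℓ ∈ B span a space of dimension O(r log N).

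*Step 2: differences.* For A on a level t < h, put
$$D_{A,\ell}=\sum_{A'\text{ child of }A}G_{A',\ell}-G_{A,\ell}.$$
Define $D'_{A,\ell}$ in the same way from G′. The sum over all these cells telescopes:
$$\sum_AD_{A,\ell}=g_\ell. \tag{6}$$

Drop the subscripts A and ℓ. The vectors D and D′ are supported on A, and
$$|D|\le4rb,\qquad\|D\|\le6rE,\qquad\|D'\|\le6r\delta E.$$
Since $Q_A$ is the sum of the projections of its children, (5) gives $\|(I-P)(D+D')\|\le9rN^{-4}$. Now
$$\langle D,x\rangle=\langle D,Px\rangle-\langle D',(I-P)x\rangle+\langle(I-P)(D+D'),x\rangle .$$
Using $E\ge N^{-1/2}$ and $\delta\ge N^{-2}$, we obtain for ‖x‖ ≤ 1
$$|\langle D,x\rangle|\le6rE\,\gamma_{A,B}(x). \tag{7}$$

*Step 3: the lists.* For fixed A, the vectors $D_{A,\ell}$ span a space of dimension at most some $R_0=O(r\log N)$. For each value E, choose a spanner of $\{D_{A,\ell}:\ell\in B,\ E_{A,\ell}=E\}$. For each member D of this spanner, put $(2R_0D,E)$ in the list.

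For a suitable $R=O(rR_0\log N)$, property (a) follows from |D| ≤ 4rb, and (b) follows from (7). Property (c) follows from (6) and the spanner property. ∎

## 5. Proof of Theorem 1

Let 1/N ≤ τ ≤ 1 and $N^{-2}\le\delta\le\tau/(40hR)$. We construct a 2τ-estimator.

The definition of $\kappa_U(\delta)$ is a convex program, with value at least 1/4. Solve it approximately and add $2N^{-1/2}$ to each coordinate. This gives a δ-envelope b with $b_j\ge N^{-1/2}$ and
$$K:=\|b\|^2=O(\kappa_U(\delta))=O(N).$$
Let ρ be the distribution $\rho_j=b_j^2/K$. We store U, the hierarchies, the lists of Lemma 8, and tables for sampling from ρ conditioned on any cell. All of this takes polynomial time.

In Sections 5.1 and 5.2 we assume ‖x‖ ≤ 1.

### 5.1 A score for each row cell

Put ω = τ/(48h), and define
$$S_B=\sum_A\ \max_{(\varphi,E)\in\mathcal D_{A,B}}\big(|\langle\varphi,x\rangle|-\omega E^2\big)_+ .$$

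**Lemma 9.** If B contains an index ℓ with $|y_\ell|\ge\tau$, then $S_B\ge\tau/2$. On each level, at most $180h^2R^2/\tau^2$ cells have $S_B\ge\tau/4$.

*Proof.* For ℓ ∈ B, Lemma 8(c) and (3) give
$$|y_\ell|\le\delta+|\langle g_\ell,x\rangle|\le\delta+S_B+12h\omega\le S_B+\tau/2 .$$

For the second claim, use $RE\gamma-\omega E^2\le R^2\gamma^2/(4\omega)$. Lemma 8(b) and (4) give
$$S_B\le\frac{36h^2R^2}{\tau}\big(\|P_Bx\|^2+2\delta^2\big)\le\frac{36h^2R^2}{\tau}\|P_Bx\|^2+\frac\tau{20}.$$
Thus $S_B\ge\tau/4$ implies $\|P_Bx\|^2\ge\tau^2/(180h^2R^2)$. On each level the numbers $\|P_Bx\|^2$ sum to at most 1. ∎

### 5.2 One sample set estimates all the scores

We use multilevel Monte Carlo [16]. Cheraghchi and Lyu [17] use a related multiscale sampling scheme for Fourier transforms.

**Lemma 10.** There is a random set of Õ(K/τ²) queries, chosen independently of x and B, from which with high probability every $S_B$ can be estimated within τ/8. Each estimate takes time Õ(K/τ²).

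*Proof.* Fix B and a level t < h. For $A\in\mathcal A_t$, consider vectors indexed by $\mathcal D_{A,B}$, and define
$$m_A=\Big(\frac{\langle\varphi,x\rangle}{\rho(A)}\Big)_{(\varphi,E)},\qquad\Psi_A(v)=\max_{(\varphi,E)}\Big(|v_{(\varphi,E)}|-\frac{\omega E^2}{\rho(A)}\Big)_+ .$$
The function $\Psi_A$ is 1-Lipschitz and vanishes at 0. If A is drawn with probability ρ(A), then level t contributes $\mathbb E\,\Psi_A(m_A)$ to $S_B$.

Given A, draw j from ρ conditioned on A, and put $X=(\varphi_jx_j/\rho_j)_{(\varphi,E)}$. Then $\mathbb E[X\mid A]=m_A$. Unconditionally j has law ρ, so Lemma 8(a) gives
$$\mathbb E\|X\|^2\le R^3\sum_jb_j^2x_j^2/\rho_j\le R^3K=:V.$$

Let $\bar X_i$ be the mean of the first $2^i$ conditionally independent draws for the same A. Then $\mathbb E\|\bar X_i-m_A\|^2\le V2^{-i}$. Define
$$Z_0=\Psi_A(\bar X_0),\qquad Z_i=\Psi_A(\bar X_i)-\Psi_A(\bar X_{i-1})\quad(i\ge1).$$
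We have $\mathbb EZ_i^2\le6V2^{-i}$, and one copy of $Z_i$ costs $2^i$ queries.

For each i = 0, …, L, average $2^{L-i}$ independent copies of $Z_i$, each with its own A. Add these averages. The result uses $(L+1)2^L$ queries and has variance at most $6V(L+1)2^{-L}$. Its mean is $\mathbb E\,\Psi_A(\bar X_L)$, so its squared bias is at most $V2^{-L}$.

With $2^L=\tilde O(K/\tau^2)$, the error is at most τ/(8h) with probability at least 3/4. Take the median of O(log N) repetitions, sum over t, and take a union bound over B. The distribution of the queries does not involve B, so the same queries serve all B. ∎

### 5.3 The search

Descend through the row hierarchy from its root. On each level, estimate the scores of the children of the retained cells, and retain those whose estimate is at least 3τ/8. Abort if more than $180h^2R^2/\tau^2$ cells are retained on a level.

This always takes time Õ(K/τ⁴). If ‖x‖ ≤ 1, Lemmas 9 and 10 show that with high probability it does not abort and retains every ℓ with $|y_\ell|\ge\tau$.

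Now let x be arbitrary. For j drawn from ρ, the variable $g_\ell(j)x_j/\rho_j$ has mean $\langle g_\ell,x\rangle$ and second moment at most K‖x‖². By median of means, a separate set of Õ(K/τ²) samples defines estimates with
$$|\tilde y_\ell-y_\ell|\le\tau\|x\|\quad\text{for all }\ell$$
with high probability. We will compute only a few of them.

Let s be the largest $|x_j|$ in this sample set. If s = 0, output 0. Otherwise run the search on x/X for X = s, 2s, 4s, …, up to 2N³s. Output $\tilde y_\ell$ at all indices found, and zero elsewhere.

If some $|y_\ell|>2\tau\|x\|$, then $\tau\|x\|<|\tilde y_\ell|\le K\sqrt N\,s$. Hence $0<s\le\|x\|\le N^3s$, and one of our guesses satisfies ‖x‖ ≤ X ≤ 2‖x‖. That search finds every such ℓ. We therefore have a nonadaptive 2τ-estimator with Õ(K/τ²) queries and Õ(K/τ⁴) time.

Apply Lemma 6 with $\tilde U=U$ and $2\tau=\sqrt{\varepsilon/(160k)}$. The value $\delta=\sqrt{\varepsilon/k}/\log^CN$ is admissible for large C. Each entry of $x-U^Tz$ costs one query and O(k) operations. Theorem 1 follows. ∎

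## 6. Proof of Theorem 2

Take an algorithm with $q=q_U(\varepsilon)$ queries. Let $\rho_j$ be the probability that it queries j on input 0, so that $\sum_j\rho_j\le q$. On that input it must output 0 with probability at least 2/3.

Fix ℓ, and put
$$A=\{j:f_\ell(j)^2>4\rho_j\},\qquad x=Q_Af_\ell .$$
Since $\sum_{j\in A}\rho_j\le1/4$, the algorithm outputs 0 on input x with probability at least 2/3 − 1/4 > 1/3. So 0 must be a valid answer for x, which means that $\|y\|_\infty^2\le\varepsilon\|x\|^2$. But $y_\ell=\|x\|^2$, and hence ‖x‖² ≤ ε. Thus $b_j=2\sqrt{\rho_j}$ is a √ε-envelope with ‖b‖² ≤ 4q.

This proves the inequality and the implication 2 ⇒ 3. Theorem 1 gives 3 ⇒ 1. For 1 ⇒ 2, use (1, ε/2)-recovery if ε ≥ 2/N, and otherwise read all of x. ∎

## 7. Jacobi transforms in nearly linear time

In this section and the next, constants may depend on α and β.

### 7.1 A factorization

Write $\lambda_\ell=\cos\theta_\ell$ with $\theta_\ell$ increasing, and put
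$$W(\theta)=2^{\alpha+\beta+1}\sin^{2\alpha+1}(\theta/2)\cos^{2\beta+1}(\theta/2).$$
The functions $p_n(\cos\theta)$ are orthonormal for W on (0, π). Put m(θ) = min(θ, π − θ) and ⟨j⟩ = min(j + 1, N − j).

We use the following classical estimates [18, Theorems 7.32.1, 7.32.2, 8.1.2, 8.9.1 and §15.3].

* **(J1)** $\theta_\ell=\pi\ell/N+O(1/N)$ and $m(\theta_\ell)\asymp\langle\ell\rangle/N$.
* **(J2)** $w_\ell\lesssim W(\theta_\ell)/N$.
* **(J3)** $\max_{[-1,1]}|p_n|\le(n+2)^{O(1)}$, and $p_n(\cos\theta)^2W(\theta)\lesssim1+\dfrac1{(n+1)m(\theta)}$.

Bremer and Yang [19] use entrywise factorizations of the following type for full Jacobi transforms. We need bounds on both the rank and the entries, for all α, β > −1.

**Lemma 11.** For every constant C there is a complex matrix Z of rank $\log^{O(1)}N$ such that
$$\big|F[\ell,n]-\mathrm{Re}\big(Z[\ell,n]e^{i\pi\ell n/N}\big)\big|\le N^{-C},\qquad|Z[\ell,n]|^2\lesssim\frac1N+\frac1{\langle\ell\rangle\langle n\rangle}.$$

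*Proof.* Call an error *negligible* if it can be made smaller than any fixed power of 1/N.

Partition $[\theta_0,\theta_{N-1}]$ into O(log N) intervals I with centres $t_I$ and $1/N\lesssim|I|\le m(t_I)/4$. Fix I. Let $\Delta_1$ and $\Delta_2$ be the closed discs about $t_I$ of radii |I| and 2|I|.

On $\Delta_2$, W is analytic and bounded by $N^{O(1)}$. Since $p_n(\cos z)$ is a trigonometric polynomial of degree n, (J3) gives
$$|p_n(\cos z)|\le N^{O(1)}e^{n|\mathrm{Im}\,z|}. \tag{8}$$
An analytic function bounded by X on $\Delta_1$ is within $2^{-d}X$ of its degree-d Taylor polynomial on I.

*An analytic amplitude.* Let n ≥ 1. Extend $g(\theta)=p_n(\cos\theta)W(\theta)$ evenly and 2π-periodically. Its Fourier coefficients $\hat g_j$ are real and O(1). By orthogonality they vanish for |j| < n. For Im z > 0, put
$$G(z)=\sum_{j\ge n}\hat g_je^{ijz}.$$
This is the Cauchy integral of g. Since g is smooth off πℤ, G extends continuously to the real points off πℤ, where
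$$g(\theta)=G(\theta)+G(-\theta)=2\,\mathrm{Re}\,G(\theta).$$
The formula G(z) = g(z) − G(−z) therefore continues G analytically across (0, π).

Let $\Gamma(z)=e^{-inz}G(z)$. The series gives $|\Gamma(z)|\lesssim1/|\mathrm{Im}\,z|$ in the upper half of $\Delta_2$. The continuation formula and (8) give $|\Gamma(z)|\le N^{O(1)}/|\mathrm{Im}\,z|$ in the lower half.

On the boundary of $\Delta_2$, the polynomial $(z-t_I)^2-4|I|^2$ has modulus $4|I|\,|\mathrm{Im}\,z|$. Applying the maximum principle to its product with Γ gives $|\Gamma|\le N^{O(1)}$ on $\Delta_1$. Hence on I, Γ differs negligibly from a polynomial T of degree at most d = O(log N).

*Case 1: $n|I|\ge4\pi d^2$.* Let |T| attain its maximum on I at $\theta^*$. There is θ ∈ I within π/n of $\theta^*$ for which $T(\theta^*)e^{in\theta}$ is real. Markov's inequality for polynomials gives $|T'|\le2d^2|T(\theta^*)|/|I|$ on I, so $|T(\theta)-T(\theta^*)|\le|T(\theta^*)|/2$. Thus, by (J3),
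$$|T(\theta^*)|\le2\,|\mathrm{Re}(T(\theta)e^{in\theta})|\lesssim\sqrt{W(\theta)} .$$
For $\theta_\ell\in I$, set $Z_0[\ell,n]=2\sqrt{w_\ell}\,T(\theta_\ell)/W(\theta_\ell)$. Since W varies by a bounded factor on I, (J2) gives $|Z_0[\ell,n]|^2\lesssim1/N$.

*Case 2: $n|I|<4\pi d^2$, including n = 0.* By (8), $p_n(\cos z)e^{-inz}$ is bounded by $\exp(O(\log^2N))$ on $\Delta_1$. On I it therefore differs negligibly from a polynomial T of degree $O(\log^2N)$. Set $Z_0[\ell,n]=\sqrt{w_\ell}\,T(\theta_\ell)$. Its modulus differs negligibly from |F[ℓ, n]|, so (J1)–(J3) give the required entry bound.

In both cases F[ℓ, n] differs negligibly from $\mathrm{Re}(Z_0[\ell,n]e^{in\theta_\ell})$. The rows of $Z_0$ belonging to one interval have rank $O(\log^2N)$, so $Z_0$ has rank $O(\log^3N)$.

Finally, the matrix $n(\theta_\ell-\pi\ell/N)$ has rank at most one and bounded entries. Taylor expansion approximates $e^{in(\theta_\ell-\pi\ell/N)}$, with negligible error, by a bounded matrix of rank O(log N). Let Z be the entrywise product of this matrix with $Z_0$. ∎

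The properties needed of each T are linear inequalities, with slack, on the real and imaginary parts of its values at the nodes. So suitable polynomials can be found by linear programming during preprocessing.

### 7.2 A sparse Fourier routine

Write $e(t)=e^{2\pi it}$. For u on $\mathbb Z_M$, put $\hat u(\xi)=M^{-1/2}\sum_tu(t)e(\xi t/M)$. The next lemma is a standard sparse FFT argument [2, 3]. We include it because we need its query pattern.

**Lemma 12.** Let M ≤ 2N be prime and 0 < τ ≤ 1. In time $\tilde O(\tau^{-2})$ one can find a vector v with $O(\tau^{-2}\log^2N)$ nonzero entries such that $\|v-\hat u\|_\infty\le\tau\|u\|$ with high probability. The queries are nonadaptive and form $O(\log^2N)$ arithmetic progressions modulo M.

*Proof.* Let $L=\lceil C\tau^{-2}\log N\rceil$ for a large constant C. If L ≥ M, use an FFT. Otherwise choose σ ≠ 0 and a uniformly in $\mathbb Z_M$. Put $H(s)=L^{-1}\sum_{t<L}e(ts)$.

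For a′ = a, and for $a'=a+2^i$ with $0\le i\le\lceil\log_2M\rceil$, use an FFT of length L to compute
$$Y_j(a')=\frac{\sqrt M}L\sum_{t<L}u(a'+\sigma t)\,e(jt/L)=\sum_\eta\hat u(\eta)\,e(-a'\eta/M)\,H(j/L-\sigma\eta/M).$$

Fix ξ, and let j/L be nearest to σξ/M modulo 1. The factor H in the term η = ξ has modulus at least 2/π. For η ≠ ξ, its modulus is
$$O\Big(\min\Big(1,\frac1{L\,\mathrm{dist}(\sigma(\eta-\xi)/M,\mathbb Z)}\Big)\Big),$$
which has mean square O(1/L) over σ. Averaging over a removes cross terms, so the sum over η ≠ ξ has mean square O(‖u‖²/L). With probability at least 0.9, this sum has modulus at most τ‖u‖/100 for all our a′.

On that event, dividing $Y_j(a)$ by the known factor of $\hat u(\xi)$ estimates $\hat u(\xi)$ within τ‖u‖/50. If also $|\hat u(\xi)|>\tau\|u\|$, the phases of $Y_j(a+2^i)/Y_j(a)$ determine each $2^i\xi/M$ modulo 1 within 1/20. Successive halving then determines ξ.

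Decode one candidate from each j, and repeat O(log N) times. For each candidate, take medians of the real and imaginary parts of its estimates. A union bound over all ξ finishes the proof. ∎

### 7.3 Proof of Theorem 3

Lemma 11 is symmetric in ℓ and n, so it applies to both choices of U.

Partition the columns into O(log N) intervals A with |A| ≤ ⟨j⟩ for all j ∈ A. For each A choose a prime M with |A| < M ≤ 2|A|. Write $j=j_A+t$ with 0 ≤ t < |A|, and put $\xi_A(\ell)=\lfloor\ell M/(2N)\rfloor$. Then
$$e^{i\pi\ell j/N}=e^{i\pi\ell j_A/N}\;e\big(\xi_A(\ell)t/M\big)\;e\big(\{\ell M/(2N)\}\,t/M\big).$$
The first factor depends only on the row. The last has a bounded exponent of rank one, and we replace it by a Taylor polynomial as before. Absorbing both into Z gives a block of polylogarithmic rank with entries $O(\omega_\ell M^{-1/2})$, where
$$\omega_\ell^2=M/N+1/\langle\ell\rangle .$$

Apply Lemma 5 to the rows of this block, each divided by $\omega_\ell$. We obtain a matrix $\tilde U$ with $\|\tilde U-U\|\le N^{-c-1}$ and
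$$(\tilde Ux)_\ell=\mathrm{Re}\sum_{A,s}d_{A,s}(\ell)\,\hat u_{A,s}(\xi_A(\ell)),\qquad u_{A,s}(t)=m_{A,s}(t)\,x_{j_A+t}. \tag{9}$$
There are $\log^{O(1)}N$ terms, and each $u_{A,s}$ is padded with zeros to length M. Moreover $|m_{A,s}|=O(1)$ and $|d_{A,s}(\ell)|\le2\omega_\ell=O(1)$. Each fibre of $\xi_A$ has O(N/M) elements, so
$$\sum_{\ell:\ \xi_A(\ell)=\xi}|d_{A,s}(\ell)|^2=O(\log N). \tag{10}$$

*The estimator.* Apply Lemma 12 with accuracy τ′ to each $u_{A,s}$. Its output v satisfies ‖v‖ = O(log N)‖x‖. By (10), only $O(\tau'^{-2}\log N)$ of the numbers $d_{A,s}(\ell)v(\xi_A(\ell))$ exceed τ′‖v‖ in modulus. We can list them in time $\tilde O(\tau'^{-2})$, having sorted each fibre by $|d_{A,s}|$ in preprocessing.

Discard the others and sum as in (9). Each term has entrywise error O(τ′ log N)‖x‖. Taking $\tau'=\tau/\log^{O(1)}N$, with τ as in Lemma 6, gives a τ-estimator with time Õ(k/ε).

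*Residuals.* To apply Lemma 6, we must evaluate $\tilde U^Tz$ at the queries, for a 2k-sparse z. By (9),
$$(\tilde U^Tz)_{j_A+t}=M^{-1/2}\,\mathrm{Re}\sum_sm_{A,s}(t)\sum_\ell z_\ell\,d_{A,s}(\ell)\,e(\xi_A(\ell)t/M).$$
Along a progression of length L modulo M, the inner sum gives the first L Taylor coefficients of a rational function $\sum_{i\le2k}\gamma_i/(1-\zeta_iX)$. Add the fractions along a balanced tree and perform one power series division. This takes Õ(k + L) operations.

There are polylogarithmically many progressions, so the total time is Õ(k/ε). ∎

## 8. Hermite and Laguerre transforms

We use the following notation.

| | $a_n$ | $d_n$ | $\xi_\ell$ | $\nu_n$ | $\psi_n(\xi)^2$ |
|---|---|---|---|---|---|
| Hermite | $\sqrt{n/2}$ | 0 | $\lambda_\ell$ | $2n+1$ | $p_n(\xi)^2e^{-\xi^2}$ |
| Laguerre | $\sqrt{n(n+\alpha)}$ | $2n+\alpha+1$ | $\sqrt{\lambda_\ell}$ | $4n+2\alpha+4$ | $p_n(\xi^2)^2\xi^{2\alpha+1}e^{-\xi^2}$ |

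Put $s_\ell=\nu_N-\xi_\ell^2$. We use the standard estimates for zeros and Christoffel numbers ([20] and [21, Chapter 2]), and the pointwise bounds of Askey–Wainger and Muckenhoupt [22, 23].

* **(H1)** $s_\ell\gtrsim N^{1/3}$, and the gaps next to $\xi_\ell$ are $\asymp s_\ell^{-1/2}$. In the Laguerre case, $\xi_\ell\gtrsim N^{-1/2}$.
* **(H2)** $F[\ell,n]^2\lesssim s_\ell^{-1/2}\psi_n(\xi_\ell)^2$.
* **(H3)** $\psi_n(\xi)^2\lesssim(\nu_n^{1/3}+|\nu_n-\xi^2|)^{-1/2}$, and $\psi_n(\xi)^2\lesssim e^{-\Omega(\xi^2)}$ for $\xi^2\ge2\nu_n$. The one exception is the Laguerre range $\xi^2\le1/\nu_n$, where $\psi_n(\xi)^2\lesssim\xi(\xi^2\nu_n)^\alpha\le1/(\xi\nu_n)$.

### 8.1 Proof of Theorem 4(1)

It suffices to construct, for small δ, an O(δ)-envelope of squared norm $O(\delta^{-2}\log N)$.

In the exceptional Laguerre range, $F[\ell,n]^2\lesssim(s_\ell^{-1/2}/\xi_\ell)\cdot\nu_n^{-1}$. By (H1), each factor is O(1) and has sum O(log N) over its own index. So in either direction these entries are covered by an additional envelope of squared norm O(log N). We ignore them from now on.

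*The case U = F.* Fix ℓ. Write $s=s_\ell$ and $u=\nu_N-\nu_n\asymp N-n$. By (H2) and (H3),
$$F[\ell,n]^2\lesssim s^{-1/2}(1+|s-u|)^{-1/2}.$$
The indices n with $1+|s-u|\le\delta^4s$ therefore carry squared mass O(δ²). The other indices with u ≤ 2s satisfy $F[\ell,n]^2\lesssim\delta^{-2}/u$.

Suppose u > 2s. Whenever $\nu_j\le\xi_\ell^2$, the table gives $|\lambda_\ell-d_j|\ge a_j+a_{j+1}$. By induction on the recurrence, $|p_j(\lambda_\ell)|$ is nondecreasing over these j. At least (u − s)/4 ≥ u/8 of them lie in [n, N). The row has norm 1, so $F[\ell,n]^2\le8/u$.

Thus $b_n^2=C\delta^{-2}/(N-n)$ defines the required envelope.

*The case $U=F^T$.* Fix n and write $\nu=\nu_n$. Let
$$T=\{\ell:\nu^{1/3}+|\nu-\xi_\ell^2|\le\delta^4\nu\}.$$
Outside T, (H2) and (H3) give
$$F[\ell,n]^2\le b_\ell^2:=\frac{C\delta^{-2}s_\ell^{-1/2}}{1+|\xi_\ell|}.$$
By (H1), $\sum_\ell b_\ell^2$ is comparable to a Riemann sum and is $O(\delta^{-2}\log N)$.

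For ℓ ∈ T, the quantity ξ² changes by $O(\sqrt\nu\,N^{-1/6})=O(\nu^{1/3})$ across a gap next to $\xi_\ell$. So we may again compare with an integral:
$$\sum_{\ell\in T}F[\ell,n]^2\lesssim\int_{|\nu-\xi^2|\lesssim\delta^4\nu}|\nu-\xi^2|^{-1/2}\,d\xi\lesssim\delta^2.$$
This proves the bound on κ. The complexity bounds follow from Theorem 1. ∎

### 8.2 Proof of Theorem 4(2)

We may assume k is large. Let Λ = √N for Hermite and Λ = N for Laguerre. For n comparable to N, the coefficients $a_n$ and $d_n$ are O(Λ) and have increments O(Λ/N).

For $N/4\le n_0\le N/2$, let y be the unit vector proportional to $\sin^2(\pi(n-n_0)/k)$ on $n_0\le n\le n_0+k$ and zero elsewhere. It is k-sparse, and its second difference has norm $O(k^{-2})$. With $t(n_0)=d_{n_0}+2a_{n_0}$, we get
$$\|(J-t(n_0))y\|\lesssim\Lambda(k^{-2}+k/N)\lesssim\Lambda/k^2 .$$

Since F diagonalizes J, at least 99% of the squared mass of Fy lies on nodes within O(Λ/k²) of $t(n_0)$. The increments of $t(n_0)$ are ≍ Λ/N. We can therefore choose m = Ω(k²) values of $n_0$ for which these node sets are disjoint.

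Suppose an algorithm makes at most m/4 queries. On input 0 it outputs 0 with probability at least 2/3, and some one of the m sets, say A, is queried with probability at most 1/4. So on the corresponding input $x=Q_AFy$ it outputs 0 with probability greater than 1/3. But ‖x‖² ≥ 0.99 and $\mathrm{tail}_k(F^Tx)^2\le0.01$, so the output 0 violates (1). ∎

## 9. Remaining questions

We do not know whether the quadratic time in Theorem 1 can be made nearly linear for every flat transform, or whether the Hermite and Laguerre time can be reduced to Õ(k²). We have not optimized the logarithmic factors or the preprocessing, and we have not analysed rounding errors.

## References

1. A. Gilbert, A. Gu, C. Ré, A. Rudra, M. Wootters. Sparse recovery for orthogonal polynomial transforms. ICALP 2020; arXiv:1907.08362.
2. A. Gilbert, S. Muthukrishnan, M. Strauss. Improved time bounds for near-optimal sparse Fourier representations. SPIE Wavelets XI, 2005.
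3. H. Hassanieh, P. Indyk, D. Katabi, E. Price. Nearly optimal sparse Fourier transform. STOC 2012.
4. M. Rudelson, R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. Comm. Pure Appl. Math. 61, 2008.
5. H. Rauhut, R. Ward. Sparse Legendre expansions via ℓ₁-minimization. J. Approx. Theory 164, 2012.
6. T. Peter, G. Plonka. A generalized Prony method for reconstruction of sparse sums of eigenfunctions of linear operators. Inverse Problems 29, 2013.
7. X. Hu, M. Iwen, H. Kim. Rapidly computing sparse Legendre expansions via sparse Fourier transforms. arXiv:1508.04758.
8. O. Goldreich, L. Levin. A hard-core predicate for all one-way functions. STOC 1989.
9. E. Kushilevitz, Y. Mansour. Learning decision trees using the Fourier spectrum. SIAM J. Comput. 22, 1993.
10. J. Driscoll, D. Healy, D. Rockmore. Fast discrete polynomial transforms with applications to data analysis for distance transitive graphs. SIAM J. Comput. 26, 1997.
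11. B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. J. Comput. System Sci. 74, 2008.
12. E. Price, D. Woodruff. (1+ε)-approximate sparse recovery. FOCS 2011.
13. P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
14. D. J. Newman. Rational approximation to |x|. Michigan Math. J. 11, 1964.
15. B. Beckermann, A. Townsend. On the singular values of matrices with displacement structure. SIAM J. Matrix Anal. Appl. 38, 2017.
16. M. Giles. Multilevel Monte Carlo methods. Acta Numerica 24, 2015.
17. M. Cheraghchi, J. Lyu. A nonadaptive sparse Fourier transform in every dimension. arXiv:2611.25334.
18. G. Szegő. *Orthogonal Polynomials*, 4th ed. AMS, 1975.
19. J. Bremer, H. Yang. Fast algorithms for Jacobi expansions via nonoscillatory phase functions. IMA J. Numer. Anal. 40, 2020.
20. A. L. Levin, D. S. Lubinsky. Christoffel functions, orthogonal polynomials, and Nevai's conjecture for Freud weights. Constr. Approx. 8, 1992.
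21. G. Mastroianni, G. Milovanović. *Interpolation Processes: Basic Theory and Applications*. Springer, 2008.
22. R. Askey, S. Wainger. Mean convergence of expansions in Laguerre and Hermite series. Amer. J. Math. 87, 1965.
23. B. Muckenhoupt. Mean convergence of Hermite and Laguerre series II. Trans. Amer. Math. Soc. 147, 1970.
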